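\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[Theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\subjclass[2020]{35B65, 35J70, 35J75, 35B45}
\keywords{Monomial weights; Conormal problem; Schauder estimates; Campanato iteration; Weighted harmonic polynomials.}

\title[A short proof of regularity for monomial weights]{A short proof of regularity for elliptic equations with monomial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
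We give an elementary proof of the $C^{0,\alpha}$ and $C^{1,\alpha}$ estimates of Cora, Fioravanti, Pagliarin and Vita for the conormal problem in an orthant with weight $\prod_i y_i^{a_i}$, $a_i>-1$. The decay of the gradient at a corner follows from the orthogonality of weighted harmonic polynomials. A Campanato iteration that skips a bounded number of scales then treats all faces and corners at once. The proof needs no regularization of the weight, blow-up, Liouville theorem or De Giorgi theory. It also shows that the symmetry condition on the coefficients in the original theorem can be removed, as its authors expected.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the H\"older and Schauder estimates of Cora, Fioravanti, Pagliarin and Vita \cite{CFPV} for equations whose ellipticity degenerates, or blows up, on several orthogonal hyperplanes. The degeneracy is described by a monomial weight, of the kind found in the Sobolev and isoperimetric inequalities of \cite{CR}.

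For Muckenhoupt weights, H\"older continuity with some small exponent goes back to \cite{FKS}. When the weight is a power of the distance to one hyperplane, Schauder estimates were obtained by blow-up in \cite{STV,TTV} and by Campanato's method in \cite{DJV}; see \cite{DP} for estimates in Sobolev spaces. The case of several hyperplanes is due to \cite{CFPV}, and we know of no other proof of it.

Fix integers $d\ge2$ and $1\le n\le d$, and write $z=(x,y)\in\R^{d-n}\times\R^n$. We set
\[
\R^d_*=\R^{d-n}\times(0,\infty)^n,\qquad \Sigma_i=\{y_i=0\},\qquad B_r^*(z)=B_r(z)\cap\R^d_*,\qquad B_r^*=B_r^*(0).
\]
Given $a\in(-1,\infty)^n$, let
\[
\omega^a(y)=\prod_{i=1}^n y_i^{a_i},\qquad d\mu=\omega^a\,dz,\qquad D=d+\sum_{i=1}^n\max\{a_i,0\}.
\]
As in \cite{CFPV}, the space $H^{1,a}(\Omega)$ is the completion of $C^\infty(\R^d)|_\Omega$ in the norm $(\int_\Omega(u^2+|\D u|^2)\,d\mu)^{1/2}$. We consider the problem
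\begin{equation}\label{eq:main}
\begin{cases}
-\dive(\omega^aA\D u)=\omega^af+\dive(\omega^aF)&\text{in }B_1^*,\\
\omega^a(A\D u+F)\cdot e_{y_i}=0&\text{on }\partial B_1^*\cap\Sigma_i,\quad i=1,\dots,n.
\end{cases}
\end{equation}
A weak solution is a function $u\in H^{1,a}(B_1^*)$ such that
\begin{equation}\label{eq:weak}
\int_{B_1^*}A\D u\cdot\D\phi\,d\mu=\int_{B_1^*}(f\phi-F\cdot\D\phi)\,d\mu\qquad\text{for all }\phi\in C_c^\infty(B_1).
\end{equation}

\begin{ass}\label{ass}
The matrix $A$ is continuous on $\overline{B_1^*}$. Writing
\[
A=\begin{pmatrix}P&Q\\R&S\end{pmatrix}
\]
according to the splitting $z=(x,y)$, we require:
\begin{enumerate}
\item[$i)$] \emph{ellipticity}: $|A|\le\Lambda$ and $A\xi\cdot\xi\ge\lambda|\xi|^2$ for all $\xi\in\R^d$, where $\lambda>0$;
\item[$ii)$] \emph{orthogonality}: $S_{i,j}=0$ on $\Sigma_i\cap\Sigma_j$ whenever $i\ne j$.
\end{enumerate}
\end{ass}

\begin{Theorem}[H\"older and Schauder estimates up to the corners]\label{thm}
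Let $A$ satisfy Assumption \ref{ass}, let $u$ be a weak solution to \eqref{eq:main}, and let $\alpha,\rho\in(0,1)$.
\begin{enumerate}
\item[$i)$] Suppose that $p>D/2$, $q>D$ and $\alpha\le\min\{2-D/p,\,1-D/q\}$. Let $f\in L^p(B_1^*,\mu)$ and $F\in L^q(B_1^*,\mu)^d$, and suppose that $|A(z)-A(z')|\le L\sigma(|z-z'|)$ for a fixed modulus of continuity $\sigma$. Then $u\in C^{0,\alpha}(B_\rho^*)$ and
\[
\|u\|_{C^{0,\alpha}(B_\rho^*)}\le C\big(\|u\|_{L^2(B_1^*,\mu)}+\|f\|_{L^p(B_1^*,\mu)}+\|F\|_{L^q(B_1^*,\mu)}\big),
\]
with $C=C(d,a,\lambda,\Lambda,p,q,\alpha,L,\sigma,\rho)$.
\item[$ii)$] Suppose that $p>D$ and $\alpha\le1-D/p$. Let $f\in L^p(B_1^*,\mu)$, $F\in C^{0,\alpha}(B_1^*)^d$ and $\|A\|_{C^{0,\alpha}(B_1^*)}\le L$. Then $u\in C^{1,\alpha}(B_\rho^*)$ and
\[
\|u\|_{C^{1,\alpha}(B_\rho^*)}\le C\big(\|u\|_{L^2(B_1^*,\mu)}+\|f\|_{L^p(B_1^*,\mu)}+\|F\|_{C^{0,\alpha}(B_1^*)}\big),
\]
with $C=C(d,a,\lambda,\Lambda,p,\alpha,L,\rho)$. Moreover, for $i=1,\dots,n$,
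\begin{equation}\label{eq:bc}
(A\D u+F)\cdot e_{y_i}=0\qquad\text{at every point of }\partial B_\rho^*\cap\Sigma_i.
\end{equation}
\end{enumerate}
\end{Theorem}

This is \cite[Theorem 1.2]{CFPV} with one hypothesis removed. For $n\ge2$ that paper also assumes $Q_{j,i}=R_{i,j}$ on $\Sigma_i$, and leaves open whether this is necessary. The orthogonality condition, by contrast, cannot be dropped from part $ii)$; see \cite[Remark 2.4]{CFPV}.

The proof in \cite{CFPV} first settles the case $a=0$ by induction on $n$. It then regularizes the weight and derives uniform estimates from De Giorgi bounds, blow-up arguments in the style of \cite{Sim} and a Liouville theorem. Finally it passes to the limit. We work directly with the weak solution, and so we neither need nor recover the estimates for regularized weights. Our argument has three steps.
\begin{enumerate}
\item[$i)$] For $A=\Id$, the decay of the gradient at a corner is computed on polynomials and extended by density. See Lemma \ref{lem:poly}.
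\item[$ii)$] For constant $A$, a linear change of variables reduces the problem to the first step, up to an error involving only derivatives of $\D_xu$. Since $\D_xu$ solves the same equation, a finite bootstrap controls this error. See Proposition \ref{prop:model}.
\item[$iii)$] Around any point, and at all but a bounded number of scales, each hyperplane is either very near or very far. At those scales we freeze the matrix and the far factors of the weight. Each remaining scale costs only a constant. See Section \ref{sec:reg}.
\end{enumerate}

Several ideas come from earlier work. The comparison and iteration scheme is Campanato's \cite{Cam}, and the closest use of it is \cite{DJV}, for $n=1$. The polynomial decomposition in the first step is classical for $a=0$ \cite[Chapter 5]{ABR}; for $a_i\ge0$ the polynomials are among Dunkl's $h$-harmonics \cite{Dun}. Differentiation in $x$ is a standard tool for these equations \cite{DP,TTV,CFPV}. The distinction between near and far hyperplanes, and the estimate of the flux towards a far one, have counterparts in the blow-up analysis of \cite[Section 6]{CFPV}. Discarding a bounded number of scales is familiar from quantitative stratification \cite{CN}. The proofs below use no result from these works. They rely only on textbook facts such as the Lax--Milgram and Weierstrass theorems.

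\subsection*{Notation}
\begin{itemize}[left=0pt]
\item[$-$] All balls are centered in $\overline{\R^d_*}$. We write
\[
\|g\|_{z,r}=\Big(\fint_{B_r^*(z)}|g|^2\,d\mu\Big)^{1/2},\qquad \|g\|_r=\|g\|_{0,r}.
\]
\item[$-$] The vectors $e_{x_j}$, $e_{y_i}$ form the canonical basis of $\R^d$, and $X=\R^{d-n}\times\{0\}$.
\item[$-$] The letter $C$ denotes constants depending only on $d,a,\lambda,\Lambda$ and on the exponents in use. In the proof of Theorem \ref{thm}, $ii)$, they may also depend on $L$. A subscript indicates a further dependence, and $g\simeq h$ means $g/C\le h\le Cg$.
\item[$-$] In Sections \ref{sec:ff} and \ref{sec:const} we also allow $n=0$, in which case $\R^d_*=\R^d$ and $\omega^a=1$.
\end{itemize}

\section{Functional framework}\label{sec:ff}

This section collects the few facts about $\mu$ that we need. They are all well known, and we include the short proofs.

\subsection{Volumes and averages}
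Fix a closed ball $K\subset B_1^*\setminus\{0\}$. Let $z=(x,y)\in\overline{\R^d_*}$ and $r>0$. The set $z+rK$ lies in $B_r^*(z)$, and on it the $i$-th weighted coordinate is comparable to $y_i+r$. Since $a_i>-1$, the integral of $t^{a_i}$ over $(y_i-r,y_i+r)\cap(0,\infty)$ is at most $Cr(y_i+r)^{a_i}$. Hence
\begin{equation}\label{eq:vol}
\mu(B_r^*(z))\simeq r^d\prod_{i=1}^n(y_i+r)^{a_i},\qquad\quad \omega^a\simeq r^{-d}\mu(B_r^*(z))\ \text{ on }z+rK.
\end{equation}
It follows that $\mu(B_r^*(z))\le C(r/t)^D\mu(B_t^*(z'))$ whenever $|z-z'|\le r$ and $t\le r$. In particular,
\begin{gather}
\|g\|_{z',t}\le C(r/t)^{D/2}\|g\|_{z,r}\qquad\text{if }B_t(z')\subset B_r(z),\label{eq:doub}\\
\mu(B_r^*(z))\ge r^D/C\qquad\text{if }|z|\le1\text{ and }r\le1.\label{eq:lower}
\end{gather}

Let $u\in H^{1,a}(B_{\bar r}^*)$ for some $\bar r>0$. Then $u\in H^1_{\rm loc}(B_{\bar r}^*)$. For $z\in B_{\bar r}^*$ and $0<t\le \bar r-|z|$, define the unweighted average
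\[
u^t(z)=\fint_Ku(z+t\xi)\,d\xi .
\]
Differentiating under the integral sign and using the second part of \eqref{eq:vol}, we get
\begin{equation}\label{eq:avg}
|u^t(z)|\le C\|u\|_{z,t},\qquad |\partial_tu^t(z)|+|\D u^t(z)|\le C\|\D u\|_{z,t}.
\end{equation}
Therefore, at every Lebesgue point $z$ of $u$,
\begin{equation}\label{eq:rep}
|u(z)-u^r(z)|\le C\int_0^r\|\D u\|_{z,t}\,dt .
\end{equation}

\subsection{Sobolev and Caccioppoli inequalities}
A subcritical Sobolev inequality is enough for us. For the critical one, see \cite{CR,CFPV}.

\begin{Lemma}[Sobolev inequality]\label{lem:sob}
Let $2\le m<\infty$ and $\frac1m>\frac12-\frac1D$. For all $\phi\in C_c^\infty(B_r(z_0))$,
\[
\Big(\fint_{B_r^*(z_0)}|\phi|^m\,d\mu\Big)^{1/m}\le Cr\|\D\phi\|_{z_0,r}.
\]
\end{Lemma}

\begin{proof}
Assume $\|\D\phi\|_{z_0,r}=1$ and set $g_t(z)=\|\D\phi\|_{z,t}$. With $\kappa=2/\operatorname{dist}(0,K)$, the average $\phi^{\kappa r}$ vanishes in $B_r^*(z_0)$. So \eqref{eq:rep} gives $|\phi|\le C\int_0^{\kappa r}g_t\,dt$ there.

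For $t\le\kappa r$ we have $g_t\le C(r/t)^{D/2}$ in $B_r^*(z_0)$, by \eqref{eq:doub}. Since $\mu(B_t^*(z))\simeq\mu(B_t^*(z'))$ for $|z-z'|<t$, Fubini's theorem gives $\|g_t\|_{z_0,r}\le C$. Thus
\[
\Big(\fint_{B_r^*(z_0)}g_t^m\,d\mu\Big)^{1/m}\le C(r/t)^{D(\frac12-\frac1m)}.
\]
The exponent is less than $1$, and Minkowski's inequality concludes the proof.
\end{proof}

If $p>D/2$ and $p'$ is the conjugate exponent, then $\frac1{p'}>1-\frac2D\ge\frac12-\frac1D$. Hence the lemma applies with $m=\max\{2,p'\}$. Together with \eqref{eq:lower} it yields, for $B_r(z_0)\subset B_1$ and $\phi\in C_c^\infty(B_r(z_0))$,
\begin{equation}\label{eq:f}
\Big|\fint_{B_r^*(z_0)}f\phi\,d\mu\Big|\le Cr^{1-D/p}\|f\|_{L^p(B_1^*,\mu)}\|\D\phi\|_{z_0,r}.
\end{equation}

Let $H_0$ be the closure of $C_c^\infty(B_1)$ in $H^{1,a}(B_1^*)$. By Lemma \ref{lem:sob}, $\|\D\phi\|_1$ is an equivalent norm on $H_0$, and \eqref{eq:weak} extends to $\phi\in H_0$. Take $\phi=\eta^2u$, where $\eta\in C_c^\infty(B_1)$ equals $1$ in $B_s$, $s<1$. Using \eqref{eq:f} and Young's inequality, we obtain the Caccioppoli inequality
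\begin{equation}\label{eq:cacc}
\|\D u\|_{L^2(B_s^*,\mu)}\le C_s\big(\|u\|_{L^2(B_1^*,\mu)}+\|f\|_{L^p(B_1^*,\mu)}+\|F\|_{L^2(B_1^*,\mu)}\big).
\end{equation}

\subsection{The defect}
We measure how far a function $w\in H^{1,a}(B_r^*(z_0))$ is from solving the homogeneous problem by its \emph{defect}
\[
\delta_A(w;z_0,r)=\sup\Big\{\fint_{B_r^*(z_0)}A\D w\cdot\D\phi\,d\mu\ :\ \phi\in C_c^\infty(B_r(z_0)),\ \|\D\phi\|_{z_0,r}\le1\Big\}.
\]
We omit $z_0$ when it is the origin. The defect is a seminorm in $w$, bounded by $\Lambda\|\D w\|_{z_0,r}$. Under dilations it scales in the same way as $\|\D w\|_{z_0,r}$.

\section{Decay estimates for constant coefficients}\label{sec:const}

In this section we prove the following estimate at the corner of the orthant.

\begin{Proposition}[Decay at a corner]\label{prop:model}
Let $A$ be a constant matrix satisfying Assumption \ref{ass}, so that $S$ is diagonal. For every $w\in H^{1,a}(B_1^*)$ and $t\in(0,1/2]$ there is $\zeta\in\R^d$ such that
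\[
|\zeta|\le C\|\D w\|_1,\qquad A\zeta\cdot e_{y_i}=0\quad\text{for }i=1,\dots,n,
\]
and
\[
\|\D w-\zeta\|_t\le Ct|\log t|\,\|\D w\|_1+Ct^{-D/2}\delta_A(w;1).
\]
\end{Proposition}

We start from the identity matrix. Define the excess $E(w;r)=\min_{\zeta\in X}\|\D w-\zeta\|_r$. In the next lemma it matters that the first term on each right-hand side carries no unspecified constant.

\begin{Lemma}[The isotropic case]\label{lem:poly}
For every $w\in H^{1,a}(B_r^*)$,
\begin{align}
\|\D w\|_{r/2}&\le\|\D w\|_r+C\delta_{\Id}(w;r),\label{eq:mono}\\
E(w;r/2)&\le\tfrac12E(w;r)+C\delta_{\Id}(w;r).\label{eq:half}
\end{align}
\end{Lemma}

\begin{proof}
By scaling we take $r=1$. Subtracting $\zeta\cdot z$ from $w$, with $\zeta\in X$, changes neither the excess nor the defect, because $\omega^a$ does not depend on $x$. So it suffices to prove \eqref{eq:half} with $\|\D w\|_1$ in place of $E(w;1)$.

\emph{Step 1. Reduction to polynomials.} Let $\mathcal P$ be the space of polynomials that are even in each $y_i$. For $\phi\in C^\infty(\R^d)$, the functions
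\[
\phi\Big(x,\sqrt{y_1^2+\tau},\dots,\sqrt{y_n^2+\tau}\Big)
\]
tend to $\phi$ in $H^{1,a}(B_1^*)$ as $\tau\to0^+$, by dominated convergence. Each is a smooth function of $(x,y_1^2,\dots,y_n^2)$, hence a $C^1(\overline{B_1})$ limit of elements of $\mathcal P$ by the Weierstrass theorem. Thus $\mathcal P$ is dense in $H^{1,a}(B_1^*)$. All the terms in \eqref{eq:mono} and \eqref{eq:half} are continuous on this space, so we may assume $w\in\mathcal P$.

\emph{Step 2. The Dirichlet problem.} The operator
\[
\mathcal Lg=\frac1{\omega^a}\dive(\omega^a\D g)=\Delta g+\sum_{i=1}^n\frac{a_i}{y_i}\,\partial_{y_i}g
\]
maps $\mathcal P$ to itself and lowers the degree of homogeneity by two. For $g,\phi\in\mathcal P$ and $s>0$,
\begin{equation}\label{eq:green}
\int_{B_s^*}(\D g\cdot\D\phi+\phi\,\mathcal Lg)\,d\mu=\frac1s\int_{\partial B_s\cap\R^d_*}\omega^a\phi\,(z\cdot\D g)\,d\mathcal H^{d-1}.
\end{equation}
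Indeed, apply the divergence theorem in $B_s\cap\{\min_iy_i>\tau\}$ and let $\tau\to0$. The face $\{y_i=\tau\}$ contributes $O(\tau^{1+a_i})$, since $\partial_{y_i}g=O(y_i)$.

Consider the linear map $g\mapsto\mathcal L((1-|z|^2)g)$ on the elements of $\mathcal P$ of degree at most $\deg w$. It sends this finite-dimensional space to itself. If $\psi=(1-|z|^2)g$ satisfies $\mathcal L\psi=0$, then \eqref{eq:green} gives $\|\D\psi\|_1=0$, whence $g=0$. The map is therefore onto, and we can write
\[
w=h+\psi,\qquad h\in\mathcal P,\qquad\mathcal Lh=0,\qquad\psi=(1-|z|^2)g .
\]
By \eqref{eq:green}, $\D h$ and $\D\psi$ are orthogonal in $L^2(B_1^*,\mu)$. Also $\psi\in H_0$, as one sees by a radial cutoff. Hence $\|\D\psi\|_1^2=\fint_{B_1^*}\D w\cdot\D\psi\,d\mu\le\delta_{\Id}(w;1)\|\D\psi\|_1$, and so
\begin{equation}\label{eq:split}
\|\D h\|_1\le\|\D w\|_1,\qquad\|\D\psi\|_{1/2}\le C\|\D\psi\|_1\le C\delta_{\Id}(w;1).
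\end{equation}

\emph{Step 3. Orthogonality.} Write $h=\sum_kh_k$ with $h_k\in\mathcal P$ homogeneous of degree $k$. Then $\mathcal Lh_k=0$ for each $k$. By \eqref{eq:green}, the integral $\int_{B_s^*}\D h_k\cdot\D h_l\,d\mu$ equals both $k/s$ and $l/s$ times the weighted integral of $h_kh_l$ over $\partial B_s\cap\R^d_*$. So it vanishes for $k\ne l$. By homogeneity,
\[
\|\D h\|_s^2=\sum_{k\ge1}s^{2(k-1)}\|\D h_k\|_1^2,\qquad\|\D h-\D h_1\|_s^2=\sum_{k\ge2}s^{2(k-1)}\|\D h_k\|_1^2 .
\]
Therefore $\|\D h\|_{1/2}\le\|\D h\|_1$ and $\|\D h-\D h_1\|_{1/2}\le\frac12\|\D h\|_1$. Since $h_1$ is linear and even in each $y_i$, we have $\D h_1\in X$. Both claims now follow from \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
In this proof a \emph{solution} is a weak solution to \eqref{eq:main} with $f=0$ and $F=0$, in the ball indicated.

\emph{Step 1. Two reductions.} By the Lax--Milgram theorem, $w=v+\psi$, where $v$ is a solution in $B_1^*$ and $\psi\in H_0$ satisfies
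\[
\lambda\|\D\psi\|_1\le\delta_A(w;1)\le\Lambda\|\D w\|_1 .
\]
By \eqref{eq:doub}, $\|\D\psi\|_t\le Ct^{-D/2}\delta_A(w;1)$. So it suffices to prove the proposition for $v$, whose defect is zero.

Next, let $T(x,y)=(x-R^\top S^{-1}y,\,S^{-1/2}y)$. Since $S$ is diagonal and positive, $T$ preserves $\R^d_*$ and multiplies $\mu$ by a constant. The function $v\circ T^{-1}$ solves the problem with matrix $TAT^\top$, whose last $n$ rows are $(0\ \ \Id)$. A vector $\zeta'=(\xi,0)\in X$ in the new variables corresponds to $\zeta=T^\top\zeta'=(\xi,-S^{-1}R\xi)$, which satisfies $A\zeta\cdot e_{y_i}=0$ for all $i$. Moreover $B_{r/C}\subset TB_r\subset B_{Cr}$, and for $t$ bounded below the proposition holds with $\zeta=0$. We may therefore assume that the last $n$ rows of $A-\Id$ vanish, and look for $\zeta\in X$.

\emph{Step 2. Derivatives in $x$.} Neither $A$ nor $\omega^a$ depends on $x$. Hence the difference quotients of $v$ in the direction $e_{x_j}$, with small increments, are solutions in $B_{3/4}^*$. Their norms in $L^2(B_{3/4}^*,\mu)$ are at most $C\|\D v\|_1$, so by \eqref{eq:cacc} they are bounded in $H^{1,a}(B_{1/2}^*)$. Passing to the weak limit, we find that $v_j=\partial_{x_j}v$ is a solution in $B_{1/2}^*$, with
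\begin{equation}\label{eq:vj}
\|\D v_j\|_{1/2}\le C\|\D v\|_1 .
\end{equation}
Let $r\le1/2$ and $\phi\in C_c^\infty(B_r)$. The field $(\Id-A)\D v$ takes values in $X$, so we can integrate by parts in $x$ alone:
\[
\int_{B_r^*}\D v\cdot\D\phi\,d\mu=\int_{B_r^*}(\Id-A)\D v\cdot\D\phi\,d\mu=\sum_{j=1}^{d-n}\int_{B_r^*}\phi\,(A-\Id)\D v_j\cdot e_{x_j}\,d\mu .
\]
By Lemma \ref{lem:sob} with $m=2$,
\begin{equation}\label{eq:gain}
\delta_{\Id}(v;r)\le Cr\sum_{j=1}^{d-n}\|\D v_j\|_r .
\end{equation}

\emph{Step 3. A finite bootstrap.} For $s\ge0$, let $(\mathrm H_s)$ be the statement
\[
\|\D v\|_r\le C_sr^{-s}\|\D v\|_1\qquad\text{for every solution $v$ in $B_1^*$ and every }r\in(0,1].
\]
By \eqref{eq:doub}, it holds for $s\ge D/2$, and it need only be checked for dyadic $r$. Assume $(\mathrm H_s)$ and apply it, after rescaling, to each $v_j$. Then \eqref{eq:vj} and \eqref{eq:gain} give
\begin{equation}\label{eq:boot}
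\delta_{\Id}(v;r)\le C_sr^{1-s}\|\D v\|_1\qquad\text{for }r\le1/2 .
\end{equation}
Summing \eqref{eq:mono} over dyadic radii, we obtain
\[
\|\D v\|_{2^{-k}}\le\|\D v\|_{1/2}+C_s\|\D v\|_1\sum_{l=1}^{k-1}2^{l(s-1)} .
\]
This proves $(\mathrm H_{s-1})$ if $s>1$, and $(\mathrm H_0)$ if $s<1$. Starting from a non-integer $s\ge D/2$, we reach $(\mathrm H_0)$ in finitely many steps.

\emph{Step 4. Conclusion.} By \eqref{eq:half} and \eqref{eq:boot} with $s=0$,
\[
2^{k+1}E(v;2^{-k-1})\le2^kE(v;2^{-k})+C\|\D v\|_1\qquad\text{for }k\ge1 .
\]
Hence $E(v;2^{-k})\le Ck2^{-k}\|\D v\|_1$, and \eqref{eq:doub} gives $E(v;t)\le Ct|\log t|\,\|\D v\|_1$ for $t\le1/2$. The vector $\zeta\in X$ that attains $E(v;t)$ is an orthogonal projection of $\D v$. Thus $|\zeta|\le\|\D v\|_t\le C\|\D v\|_1$, by $(\mathrm H_0)$.
\end{proof}

\section{Regularity estimates}\label{sec:reg}

We now transfer Proposition \ref{prop:model} to variable coefficients and arbitrary centers, and then iterate it.

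\subsection{Freezing the coefficients and the weight}
Let $0<\theta\le\frac1{8d}$ and $0<\eps\le\frac12$. Given $z_0=(x_0,y_0)\in B_1^*$ and a radius $r$, we call an index $i\in\{1,\dots,n\}$
\[
\text{\emph{near} if }\ y_{0,i}\le\theta r,\qquad\qquad\text{\emph{far} if }\ y_{0,i}\ge r/\eps .
\]
The radius $r$ is \emph{good} if every index is near or far, and \emph{bad} otherwise. In what follows, $C$ is independent of $\theta$ and $\eps$, and $C_\theta$ is independent of $\eps$.

\begin{Lemma}[Decay at a good radius]\label{lem:good}
Let $A$ satisfy Assumption \ref{ass}. Suppose that $B_r(z_0)\subset B_1$, that $r$ is good, and that $|A-A(z_0)|\le\eps$ in $B_r^*(z_0)$. For every $w\in H^{1,a}(B_r^*(z_0))$ there is $\zeta\in\R^d$ such that
\begin{equation}\label{eq:zeta}
|\zeta|\le C\|\D w\|_{z_0,r},\qquad A(z_0)\zeta\cdot e_{y_i}=0\quad\text{for every near }i,
\end{equation}
and
\begin{equation}\label{eq:step}
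\|\D w-\zeta\|_{z_0,\theta r}\le\big(C\theta|\log\theta|+C_\theta\eps\big)\|\D w\|_{z_0,r}+C_\theta\,\delta_A(w;z_0,r).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\hat z$ be the point obtained from $z_0$ by setting the near coordinates to zero. Then $|\hat z-z_0|\le d\theta r$, so
\begin{equation}\label{eq:balls}
B_{\theta r}(z_0)\subset B_{2d\theta r}(\hat z)\subset B_{r/2}(\hat z)\subset B_r(z_0).
\end{equation}
Define
\[
\hat\omega=\prod_{i\text{ near}}y_i^{a_i}\prod_{i\text{ far}}y_{0,i}^{a_i}.
\]
For far $i$ we have $|y_i/y_{0,i}-1|\le\eps$ in $B_r(z_0)$. Hence this ball does not meet $\Sigma_i$, and
\[
\hat\omega\simeq\omega^a,\qquad|\hat\omega A(\hat z)-\omega^aA|\le C\eps\,\omega^a\qquad\text{in }B_r^*(z_0).
\]
Consequently the defect of $w$ in $B_{r/2}^*(\hat z)$, computed with the weight $\hat\omega$ and the matrix $A(\hat z)$, is at most
\[
C\big(\delta_A(w;z_0,r)+\eps\|\D w\|_{z_0,r}\big).
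\]

Move the origin to $\hat z$ and count the far variables among the $x$-variables. Then $\hat\omega$ is a constant multiple of a monomial weight in the near variables. The block of $A(\hat z)$ corresponding to these variables is diagonal, by Assumption \ref{ass}, $ii)$. We apply Proposition \ref{prop:model}, rescaled to $B_{r/2}^*(\hat z)$, with $t=4d\theta$. By \eqref{eq:balls} and \eqref{eq:doub}, we obtain a vector $\zeta'$ that satisfies \eqref{eq:step}, and also \eqref{eq:zeta} with $A(\hat z)$ in place of $A(z_0)$.

For near $i$ we then have $|A(z_0)\zeta'\cdot e_{y_i}|\le\eps|\zeta'|$. By ellipticity, the near block of $A(z_0)$ has an inverse of norm at most $1/\lambda$. So we can achieve \eqref{eq:zeta} by changing the near components of $\zeta'$ by at most $C\eps|\zeta'|$. This change preserves \eqref{eq:step}.
\end{proof}

\subsection{H\"older and Schauder estimates}

\begin{proof}[Proof of Theorem \ref{thm}]
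By linearity, we may assume that the sum of the three norms on the right-hand side of the desired estimate is at most $1$. We shall choose first $\theta$ and then $\eps$. After that we fix $r_0\le(1-\rho)/2$ so small that $r_0^\alpha\le\eps$ and $|A(z)-A(z')|\le\eps$ for $|z-z'|\le r_0$. The constants $C$ and $C_\theta$ do not depend on $r_0$ or $\rho$. We write $C_*$ for constants with the dependence stated in the theorem.

Fix $z_0\in B_\rho^*$ and let $r_k=\theta^kr_0$. By \eqref{eq:cacc} and \eqref{eq:lower},
\begin{equation}\label{eq:start}
\|\D u\|_{z_0,r_0}\le C_* .
\end{equation}

\emph{Step 1. Counting the bad radii.} If $r_k$ is bad, then $\eps y_{0,i}<r_k<y_{0,i}/\theta$ for some $i$. So, wherever $z_0$ is, at most $N=n(2+\log\eps/\log\theta)$ of the radii $r_k$ are bad.

Suppose that numbers $\Phi_k\ge0$, with running maximum $M_k=\max_{l\le k}\Phi_l$, satisfy
\begin{equation}\label{eq:rec}
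\Phi_{k+1}\le
\begin{cases}
\frac12M_k+C_\theta&\text{if $r_k$ is good},\\
C_\theta\Phi_k&\text{if $r_k$ is bad},
\end{cases}
\end{equation}
where $C_\theta\ge1$. The quantity $\max\{M_k,2C_\theta\}$ does not increase at a good radius, and grows at most by the factor $C_\theta$ at a bad one. Hence
\begin{equation}\label{eq:bound}
\sup_k\Phi_k\le C_\theta^N\max\{\Phi_0,2C_\theta\}.
\end{equation}

\emph{Step 2. Proof of $i)$.} Let $\Phi_k=r_k^{1-\alpha}\|\D u\|_{z_0,r_k}$. The second line of \eqref{eq:rec} follows from \eqref{eq:doub}. By \eqref{eq:weak}, \eqref{eq:f}, \eqref{eq:lower} and H\"older's inequality,
\[
\delta_A(u;z_0,r_k)\le C\big(r_k^{1-D/p}+r_k^{-D/q}\big)\le Cr_k^{\alpha-1}.
\]
If $r_k$ is good, we apply Lemma \ref{lem:good} to $u$. Adding the bound for $|\zeta|$ to \eqref{eq:step}, we get
\[
\Phi_{k+1}\le\big(C\theta^{1-\alpha}+C_\theta\eps\big)\Phi_k+C_\theta .
\]
Choose $\theta$ and then $\eps$ so that the bracket is at most $1/2$. Then \eqref{eq:rec} holds, and \eqref{eq:start}, \eqref{eq:bound} and \eqref{eq:doub} give
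\[
\|\D u\|_{z_0,t}\le C_*t^{\alpha-1}\qquad\text{for all }z_0\in B_\rho^*,\ t\le r_0 .
\]
By \eqref{eq:avg} and \eqref{eq:rep}, for $t\le r_0$ we have
\[
|u-u^t|\le C_*t^\alpha\ \text{ a.e.},\qquad|\D u^t|\le C_*t^{\alpha-1},\qquad|u^{r_0}|\le C_*
\]
in the convex set $B_\rho^*$. Thus $|u|\le C_*$. Taking $t=|z-z'|$, we also get $|u(z)-u(z')|\le C_*|z-z'|^\alpha$ for Lebesgue points $z,z'\in B_\rho^*$ at distance at most $r_0$. This proves $i)$.

\emph{Step 3. The iteration for $ii)$.} For $\xi\in\R^d$ define the frozen flux and its normal components by
\[
G(\xi)=A(z_0)\xi+F(z_0),\qquad G_i(\xi)=G(\xi)\cdot e_{y_i}.
\]
Since $S(z_0)$ is invertible, there is $\xi_0\in\{0\}\times\R^n$ with $|\xi_0|\le C$ and $G_i(\xi_0)=0$ for all $i$. Given $\xi_k$, let $w_k=u-\xi_k\cdot z$ and $\xi_{k+1}=\xi_k+\zeta_k$. Here $\zeta_k$ is the vector that Lemma \ref{lem:good} provides for $w_k$ if $r_k$ is good, and $\zeta_k=0$ if $r_k$ is bad. Set
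\[
\Phi_k=r_k^{-\alpha}\|\D u-\xi_k\|_{z_0,r_k}.
\]
The second line of \eqref{eq:rec} again follows from \eqref{eq:doub}.

By \eqref{eq:zeta}, $|\zeta_l|\le Cr_l^\alpha\Phi_l$ for all $l$, and $G_i(\xi_{l+1})=G_i(\xi_l)$ unless $r_l\le\eps y_{0,i}$. Summing geometric series and recalling that $r_0^\alpha\le\eps$, we find
\begin{equation}\label{eq:flux}
|\xi_k|\le C(1+\eps M_k),\qquad|G_i(\xi_k)|\le C(\eps y_{0,i})^\alpha M_k .
\end{equation}
For the same reason, $G_i(\xi_k)=0$ if $r_k>\eps y_{0,i}$. This is the case when $i$ is near at the radius $r_k$.

Let $r_k$ be good and $\phi\in C_c^\infty(B_{r_k}(z_0))$. In \eqref{eq:weak} we add and subtract the constant field $G(\xi_k)$, and integrate this field by parts. Its near components vanish and the ball does not meet the far hyperplanes, so there are no boundary terms. With averages over $B_{r_k}^*(z_0)$, the result is
\begin{align*}
\fint A\D w_k\cdot\D\phi\,d\mu={}&\fint f\phi\,d\mu-\fint\big(A\xi_k+F-G(\xi_k)\big)\cdot\D\phi\,d\mu\\
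&+\sum_{i\text{ far}}a_iG_i(\xi_k)\fint\frac{\phi}{y_i}\,d\mu .
\end{align*}
We estimate the first term by \eqref{eq:f}, and the second by the H\"older continuity of $A$ and $F$. For the third we use \eqref{eq:flux}, the bound $y_i\ge y_{0,i}/2$ and Lemma \ref{lem:sob} with $m=2$. This gives
\begin{align*}
\delta_A(w_k;z_0,r_k)&\le Cr_k^\alpha(1+|\xi_k|)+CM_k\sum_{i\text{ far}}\frac{r_k}{y_{0,i}}(\eps y_{0,i})^\alpha\\
&\le Cr_k^\alpha(1+\eps M_k),
\end{align*}
because $(r_k/y_{0,i})^{1-\alpha}\le\eps^{1-\alpha}$ for far $i$. Inserting this in \eqref{eq:step}, we obtain
\[
\Phi_{k+1}\le\big(C\theta^{1-\alpha}|\log\theta|+C_\theta\eps\big)M_k+C_\theta .
\]
Choose $\theta$ and then $\eps$ so that the bracket is at most $1/2$. Then \eqref{eq:rec} holds, and \eqref{eq:start} and \eqref{eq:bound} give $\Phi_k\le C_*$ for all $k$.

\emph{Step 4. Conclusion of $ii)$.} Since $|\zeta_k|\le C_*r_k^\alpha$, the vectors $\xi_k$ converge to a limit $V(z_0)$, and $|\xi_k-V(z_0)|\le C_*r_k^\alpha$. By \eqref{eq:doub} and \eqref{eq:flux}, for all $z_0\in B_\rho^*$ and $r\le r_0$,
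\begin{equation}\label{eq:final}
\begin{gathered}
|V(z_0)|\le C_*,\qquad\|\D u-V(z_0)\|_{z_0,r}\le C_*r^\alpha,\\
|(AV+F)(z_0)\cdot e_{y_i}|\le C_*y_{0,i}^\alpha .
\end{gathered}
\end{equation}
The second inequality shows that $V=\D u$ at the Lebesgue points of $\D u$. If $z,z'\in B_\rho^*$ and $r=|z-z'|\le r_0/2$, then $B_r(z)\subset B_{2r}(z')$, and so
\[
|V(z)-V(z')|\le\|\D u-V(z)\|_{z,r}+C\|\D u-V(z')\|_{z',2r}\le C_*r^\alpha .
\]
Thus $\|\D u\|_{C^{0,\alpha}(B_\rho^*)}\le C_*$. Since $B_\rho^*$ is convex and $\|u\|_{L^2(B_1^*,\mu)}\le1$, it follows that $\|u\|_{C^{1,\alpha}(B_\rho^*)}\le C_*$. In particular, $\D u$ extends continuously to $\overline{B_\rho^*}$. Letting $z_0$ tend to a point of $\Sigma_i$ in the last inequality of \eqref{eq:final}, we obtain \eqref{eq:bc}.
\end{proof}

\end{document}
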